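\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}^{\times}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\RPtor}{\mathrm{RP}^{\mathrm{tor}}}
\newcommand{\DL}{\mathrm{DL}}
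\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\lt}{lt}

\begin{document}

\title{Eigenvalues and the parameters of Moy-Prasad types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, DeBacker, and Tsai attach to each irreducible depth-$r$ representation of a tamely ramified $p$-adic group a conjugacy class of maps from the ramification group $\I_F^r$ to the dual group. We give a short proof of their theorem, for every $p$ and every $r$. In positive depth the parameter is the leading term of the eigenvalues of any element of the dual Lie algebra that represents a nondegenerate Moy-Prasad type.
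\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$, and assume that some tamely ramified extension of $F$ splits $G$. Write $G^\vee$ for the complex dual group and $\I_F^r$ for the upper ramification subgroups of the Weil group $W_F$.

If $\pi$ is an irreducible smooth representation of $G(F)$ of depth $r$, one expects the Moy-Prasad types of $\pi$ to determine the restriction of its Langlands parameter to $\I_F^r$. Chen, DeBacker, and Tsai \cite{CDT25} built a candidate $\varphi_\pi$ for this restriction. They proved that it depends only on $\pi$, and that it is nontrivial when $r$ is positive and has denominator prime to the residue characteristic.

This paper gives a simpler proof. The idea in positive depth is to attach the parameter to an \emph{element} of the dual Lie algebra rather than to a type. An element has eigenvalues, these are invariant under conjugation, and their leading terms are constant on the coset that defines a type. Associate types share an element up to conjugacy, so they have the same parameter.

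\subsection*{A more detailed description}
The residue field $k$ of $F$ has characteristic $p$ and order $q$. Fix a separable closure $\bar F$, with residue field $\bar k$ and with valuation $\val$ taking $F^\times$ onto $\Z$. Fix also a character $\Lambda\colon F\to\Cc$ that kills the maximal ideal $\fm_F$ but not the ring of integers $\cO_F$.

\subsubsection*{Moy-Prasad types}
We use the notation of \cite{CDT25} for the filtrations at a point $x$ of the reduced building $\cB(G,F)$. For example, $\fg^*(F)_{x=s}$ is $\fg^*(F)_{x\ge s}/\fg^*(F)_{x>s}$.

For $r>0$, a \textbf{type of depth $r$} is a pair $(x,X)$ with $X\in\fg^*(F)_{x=-r}$. We view $X$ as a coset in $\fg^*(F)$. The type is \textbf{nondegenerate} if this coset has no nilpotent element, where an element is nilpotent if some $F$-rational cocharacter of $G$ contracts it to $0$. Through the Moy-Prasad isomorphism $G(F)_{x=r}\cong\fg(F)_{x=r}$ \cite[Theorem 13.5.1]{KP23}, the function $\Lambda\circ X$ is a character of $G(F)_{x\ge r}$. A representation \textbf{contains} $(x,X)$ if this character occurs in it.

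A \textbf{type of depth zero} is a pair $(x,\rho)$ with $\rho$ an irreducible cuspidal representation of $G(F)_{x=0}$. A representation contains it if the inflation of $\rho$ to $G(F)_{x\ge0}$ occurs in it.

\subsubsection*{Restricted parameters}
Let $\I_F^{r+}$ be the closure of $\bigcup_{s>r}\I_F^s$, and put $\I_F^{r:r+}=\I_F^r/\I_F^{r+}$. Homomorphisms and cocycles on Galois and Weil groups are always continuous.

For $r>0$, call a homomorphism $\I_F^{r:r+}\to G^\vee$ \textbf{toral} if its image lies in a maximal torus. Call it \textbf{tame} if it extends to a homomorphism from $\I_F^{0+}/\I_F^{r+}$ to a maximal torus. The sets of $G^\vee$-conjugacy classes of tame and of toral homomorphisms are denoted $\RP_r\subset\RPtor_r$.

For $r=0$, let $\RP_0$ be the set of $G^\vee$-conjugacy classes of those cocycles $\I_F^{0:0+}\to G^\vee$ that extend to a cocycle on $W_F/\I_F^{0+}$ with semisimple value at a fixed geometric Frobenius element $\Fr$.

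\subsubsection*{Statement of the main result}
Write $\Irr(G(F))_r$ for the set of isomorphism classes of irreducible smooth complex representations of depth $r$.

\begin{theorem}\label{thm:main}
Suppose $r\in\Q_{\ge0}$. To each $\pi\in\Irr(G(F))_r$ there is canonically attached a conjugacy class $\varphi_\pi$. It can be computed from any depth-$r$ type in $\pi$ (nondegenerate, if $r>0$), and it has the following properties.
\begin{enumerate}
\item If $r=0$, then $\varphi_\pi\in\RP_0$.
\item If $r>0$, then $\varphi_\pi\in\RPtor_r$.
\item If $r>0$ and $r\in\Z_{(p)}$, then $\varphi_\pi$ lies in $\RP_r$ and is nontrivial.
\end{enumerate}
\end{theorem}

Section~\ref{sec:compare} and Remark~\ref{rem:comparezero} check that $\varphi_\pi$ is the class constructed in \cite{CDT25}.

Theorem 1 of \cite{CDT25} asserts a map $\Irr(G(F))_r\to\RP_r$ for every $r$, with nontrivial values when $0<r\in\Z_{(p)}$. The case $r\notin\Z_{(p)}$ needs a comment. There $\RP_r$ consists of the trivial class alone, so a map to it exists but carries no information, and the class constructed in \cite{CDT25} need not lie in it (Remark~\ref{rem:target}). Part (2) is the statement that their construction supports. Thus Theorem~\ref{thm:main} gives both the printed statement and the intended one.

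\subsubsection*{Relation to earlier work}
The theorem is due to \cite{CDT25}, and so is its division into a step on the group side and a step on the Galois side. The proof here differs in the following ways.
\begin{itemize}
\item On the group side, \cite{CDT25} uses the Chevalley restriction theorem for dual Lie algebras, from \cite{KW76} and, when $p=2$, from \cite{ST26}. It then checks independence of several choices, and compares associate types by walking from alcove to alcove. All of this is replaced by Lemmas~\ref{lem:eig} and~\ref{lem:coset}. No invariant theory is used, and no prime is special.
\item On the Galois side, \cite{CDT25} uses an induction through cyclic extensions and the local Langlands correspondence for tori, with its preservation of depth and a base change property. We use one estimate (Lemma~\ref{lem:norm}) and class field theory.
\item In depth zero we need neither a reduction to adjacent facets nor the classification of twisted semisimple conjugacy classes.
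\end{itemize}
For split groups and $r\in\Z_{(p)}$, Bhattacharya and Chen \cite{BC24,BC25} obtain the same parameters from the Bernstein center. Other sources are credited in remarks next to the lemmas concerned.

\subsection*{Structure of this paper}
Section~\ref{sec:notation} states the standard facts that we use. Section~\ref{sec:galois} turns leading terms of valuation $-r$ into characters of $\I_F^{r:r+}$. Section~\ref{sec:eig} defines eigenvalues and studies their leading terms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:positive} for $r>0$ and in Section~\ref{sec:zero} for $r=0$.

\section{Notation and conventions}\label{sec:notation}

\subsection{Fields}
Let $F^u\subset F^t$ be the maximal unramified and tame extensions of $F$ in $\bar F$. Fix an algebraically closed valued field $C\supset\bar F$ with value group $\R$ and residue field $\bar k$. (Adjoin to $\bar F$ indeterminates whose valuations form a basis of a complement to $\Q$ in $\R$, and take an algebraic closure.) For $E\subset C$ and $s\in\R$, let $E_{\ge s}$ and $E_{>s}$ be the sets of elements of valuation $\ge s$ and $>s$, and let $E_{=s}$ be their quotient. For $s>0$ put $E^\times_{\ge s}=1+E_{\ge s}$ and $E^\times_{>s}=1+E_{>s}$.

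\subsection{Root data and filtrations}
Let $H\supset B\supset T$ be the split reductive group over $\Z$, with Borel subgroup and maximal torus, that has the based root datum of $G$. Let $X^*$ and $X_*$ be the character and cocharacter lattices of $T$, and let $W$ be the Weyl group. The maximal torus of $G^\vee$ is $T^\vee=X^*\otimes\Cc$. We have
\[
\fh=\Lie H=\ft\oplus\bigoplus_a\Z e_a,\qquad \ft=X_*,\qquad \fn=\bigoplus_{a>0}\Z e_a,\qquad\fb=\ft\oplus\fn,
\]
where $a$ runs over the roots.

Suppose $E/F$ is a finite extension that splits $G$, and $x\in\cB(G,E)$. We may identify $G_E$ with $H_E$, compatibly with based root data, so that $x$ lies in the apartment of $T$. Represent $x$ by an element of $X_*\otimes\R$, and for $Z\in\fh^*(C)$ put
\begin{equation}\label{eq:vx}
v_x(Z)=\min\bigl\{\val Z(h),\ \val Z(e_a)-a(x)\ :\ h\in X_*,\ a\text{ a root}\bigr\}.
\end{equation}
By the definition of the filtration, $\fg^*(E)_{x\ge s}$ and $\fg^*(E)_{x>s}$ are the subsets of $\fg^*(E)$ on which $v_x\ge s$ and $v_x>s$.

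If $E/F$ is finite, Galois, and tame, then
\begin{equation}\label{eq:descent}
\cB(G,F)=\cB(G,E)^{\Gal(E/F)},\qquad \fg^*(F)_{x\ge s}=\fg^*(F)\cap\fg^*(E)_{x\ge s}
\end{equation}
for $x\in\cB(G,F)$. The first equality is Rousseau's theorem \cite{Pr01}. The second is \cite[Proposition 1.4.1]{Ad98} for $\fg$, and follows for $\fg^*$ on taking traces.

\subsection{The theorem of Moy and Prasad}
Two types $(x,X)$ and $(y,X')$ of depth $r>0$ are \textbf{associate} if, after one of them is conjugated by an element of $G(F)$, the cosets $X$ and $X'$ meet. Two types $(x,\rho)$ and $(y,\rho')$ of depth zero are associate if, after such a conjugation, $G(F)_{x\ge0}\cap G(F)_{y\ge0}$ maps onto both $G(F)_{x=0}$ and $G(F)_{y=0}$, and $\rho$ and $\rho'$ have isomorphic pullbacks to it. As in \cite{CDT25}, the only fact about representations of $G(F)$ that we use is the following.

\begin{theorem}[{\cite[Theorem 5.2]{MP94}, \cite[Theorem 3.5]{MP96}}]\label{thm:MP}
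Every $\pi\in\Irr(G(F))_r$ contains a type of depth $r$, nondegenerate if $r>0$. Any two such types in $\pi$ are associate.
\end{theorem}

\section{Characters of ramification groups}\label{sec:galois}
Fix $r\in\Q_{>0}$. We construct an embedding of $C_{=-r}$ into the character group of $\I_F^{r:r+}$.

\subsection{Recollections}
Let $F\subset E\subset L$ be finite extensions inside $\bar F$. Write $\varpi_E$ for a uniformizer of $E$, and $\rec_E\colon W_E\to E^\times$ for the reciprocity map that takes geometric Frobenius elements to uniformizers. With $\mathfrak D$ denoting the different, put
\[
c_E=\val(\mathfrak D_{E/F})+\val(\varpi_E)-1.
\]
This is $0$ when $E/F$ is tame. If $L/E$ is Galois and $\sigma$ is in the inertia group $\I(L/E)$, put $d(\sigma)=\val(\sigma(\varpi_L)/\varpi_L-1)$. The following facts are from \cite{Se79}, rewritten for the valuation $\val$.
\begin{enumerate}[label=(R\arabic*)]
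\item\label{R1} We have $\val\Tr_{L/E}(y)\ge\val(y)+c_L-c_E$ for $y\in L$, and $\Tr_{L/E}$ maps $L_{\ge c_E-c_L}$ onto $\cO_E$. (Chapter III, Propositions 7 and 8.)
\item\label{R2} If $L/E$ is Galois, then $c_L-c_E=\sum_{1\ne\sigma\in\I(L/E)}d(\sigma)$. (Chapter IV, Proposition 4.)
\item\label{R3} Suppose $E/F$ is Galois, and let $h_E(s)=\sum_{\sigma\in\I(E/F)}\min(s,d(\sigma))$ be its Herbrand function. For $s>0$ the image of $\I_F^{h_E(s)}$ in $\I(E/F)$ is $\{\sigma:d(\sigma)\ge s\}$, and $\rec_E$ maps $\I_F^{h_E(s)}\cap W_E$ onto $E^\times_{\ge s}$. (Chapter IV, \S3, and Chapter XV, Theorem 2.)
\item\label{R4} On $W_L$ we have $\rec_E=\Nm_{L/E}\circ\rec_L$. (Chapter XI, \S3.)
\end{enumerate}

\subsection{Shallow extensions}
Call a finite Galois extension $E/F$ \textbf{shallow} if $\I_F^r$ fixes it pointwise, and in that case put $s_E=r-c_E$. Tame Galois extensions are shallow, and a compositum of two shallow extensions is shallow.

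\begin{lemma}\label{lem:shallow}
\leavevmode
\begin{enumerate}
\item If $E$ is shallow, then $s_E>0$, and $d(\sigma)<s_E$ for all $\sigma\ne1$ in $\I(E/F)$. Moreover $\rec_E(\I_F^r)=E^\times_{\ge s_E}$ and $\rec_E(\I_F^{r+})=E^\times_{>s_E}$.
\item Every class in $C_{=-r}$ has a representative in a shallow extension. If $r\in\Z_{(p)}$, the extension can be taken to be tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $s>0$ by $h_E(s)=r$. By \ref{R3}, $d(\sigma)<s$ for all $\sigma\neq1$. By \ref{R2}, then, $h_E(t)=t+c_E$ for $t\ge s$. So $s=s_E$, and \ref{R3} gives $\rec_E(\I_F^{r+\varepsilon})=E^\times_{\ge s_E+\varepsilon}$ for every $\varepsilon\ge0$.

(2) The field $F^t$ has residue field $\bar k$ and value group $\Z_{(p)}$, which settles the case $r\in\Z_{(p)}$. In general it is enough to show that the fixed field of $\I_F^r$ has subextensions whose ramification indices are divisible by arbitrarily large powers of $p$. Take $E/F$ tame and Galois, with $\val(\varpi_E)<r$ and with residue field of large order $q_E$. By (1), $\rec_E(\I_F^r)\subset1+\fm_E^2$. Hence $\I_F^r$ fixes the class field of $\varpi_E^{\Z}(1+\fm_E^2)$, which is totally ramified over $E$ of degree $q_E(q_E-1)$.
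\end{proof}

\begin{lemma}\label{lem:norm}
If $E\subset L$ are shallow and $y\in L_{\ge s_L}$, then
\[
\Nm_{L/E}(1+y)\equiv1+\Tr_{L/E}(y)\pmod{E_{>s_E}}.
\]
\end{lemma}

\begin{proof}
The difference of the two sides is $\sum_J y_J$, where $J$ runs over the subsets of $\Gal(L/E)$ with $|J|\ge2$ and $y_J=\prod_{\sigma\in J}\sigma(y)$. Group the terms into orbits under left translation. The orbit of $J$ contributes $\Tr_{M/E}(y_J)$, where $M$ is the fixed field of the stabilizer of $J$. The stabilizer has at most $|J|$ elements, so \ref{R2} and Lemma~\ref{lem:shallow}(1) give $c_L-c_M<(|J|-1)s_L$. By \ref{R1},
\[
\val\Tr_{M/E}(y_J)\ge|J|s_L+c_M-c_E>s_L+c_L-c_E=s_E.\qedhere
\]
\end{proof}

\subsection{The characters \texorpdfstring{$\chi_b$}{chi b}}
For $E$ shallow and $b\in E_{\ge-r}$, put
\begin{equation}\label{eq:chi}
\chi_b(\gamma)=\Lambda\bigl(\Tr_{E/F}\bigl(b\,(\rec_E(\gamma)-1)\bigr)\bigr),\qquad\gamma\in\I_F^r.
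\end{equation}

\begin{lemma}\label{lem:chi}
The rule $b\mapsto\chi_b$ does not depend on $E$, and it defines an injective homomorphism $C_{=-r}\to\Hom(\I_F^{r:r+},\Cc)$. If $r\in\Z_{(p)}$, then every $\chi_b$ extends to a character of $\I_F^{0+}$.
\end{lemma}

\begin{proof}
By \ref{R1}, $\Lambda\circ\Tr_{E/F}$ is trivial on $E_{>-c_E}$ and nontrivial on $E_{\ge-c_E}$. So $1+y\mapsto\Lambda(\Tr_{E/F}(by))$ is a character of $E^\times_{\ge s_E}/E^\times_{>s_E}$, and it is trivial exactly when $\val(b)>-r$. By Lemma~\ref{lem:shallow}(1), $\chi_b$ is a character of $\I_F^{r:r+}$, trivial exactly when $\val(b)>-r$. It is visibly additive in $b$.

Suppose $L\supset E$ is shallow, and put $y=\rec_L(\gamma)-1$. By \ref{R4} and Lemma~\ref{lem:norm}, $\rec_E(\gamma)-1\equiv\Tr_{L/E}(y)$ modulo $E_{>s_E}$. Thus $E$ and $L$ give the same value in \eqref{eq:chi}. With Lemma~\ref{lem:shallow}(2), this proves the first assertion.

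For the second, take $E$ tame, extend the character above to the finite group $(1+\fm_E)/E^\times_{>r}$, and compose with $\rec_E$.
\end{proof}

\begin{remark}
Formula \eqref{eq:chi} is the case of $\GL_1$ in \cite[\S3]{CDT25}. Describing ramified characters by such an element $b$ is classical; compare Deligne and Henniart \cite{DH81} and the refined Swan conductor \cite{KS19}. The congruence in Lemma~\ref{lem:norm} is proved in \cite[\S2]{CDT25} by induction on the degree. The orbit count used here extends Serre's argument for cyclic extensions of prime degree \cite[V.3]{Se79}.
\end{remark}

\section{Eigenvalues in the dual Lie algebra}\label{sec:eig}

\subsection{Triangular elements}
Let $R$ be a ring. Call $Z\in\fh^*(R)$ \textbf{triangular} if it vanishes on $\fn$, and call $Z|_{\ft}\in X^*\otimes R$ its \textbf{diagonal}. The next lemma holds for every split reductive group $H$ over $\Z$.

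\begin{lemma}\label{lem:eig}
Let $\kappa$ be an algebraically closed field and let $Z\in\fh^*(\kappa)$.
\begin{enumerate}
\item Some $H(\kappa)$-conjugate of $Z$ is triangular.
\item The diagonals of the triangular conjugates of $Z$ lie in a single $W$-orbit in $X^*\otimes\kappa$. We call this orbit $\eig(Z)$, the \textbf{eigenvalues} of $Z$.
\item Suppose $\kappa=C$ and $Z\in\fh^*(\cO_C)$, with reduction $\bar Z\in\fh^*(\bar k)$. Then $\eig(Z)$ lies in $X^*\otimes\cO_C$ and reduces to $\eig(\bar Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $B$ preserves $\fn$ and acts trivially on $\fb/\fn$. So it preserves the set of triangular elements, and it does not change their diagonals.

(1) The pairs $(gB,Z)$ with $\Ad^*(g^{-1})Z$ triangular form a closed subscheme of $H/B\times\fh^*$. Since $H/B$ is proper over $\Z$, its image in $\fh^*$ is closed. In characteristic zero, an invariant nondegenerate form identifies $\fh^*$ with $\fh$ and the triangular elements with $\fb$, and every element of $\fh$ lies in a Borel subalgebra. So the image contains the generic fiber of $\fh^*$, which is dense. Hence the image is all of $\fh^*$.

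(2) Suppose $Z$ and $\Ad^*(g)Z$ are both triangular. By the Bruhat decomposition and the first paragraph, we may assume that $g$ normalizes $T$. The two diagonals then differ by the image of $g$ in $W$.

(3) Choose $g\in H(C)$ with $\Ad^*(g^{-1})Z$ triangular. By properness $gB$ is an $\cO_C$-point of $H/B$. Since $H\to H/B$ has Zariski-local sections, we may take $g\in H(\cO_C)$. Then $\Ad^*(g^{-1})Z$ is integral, and its reduction is a triangular conjugate of $\bar Z$.
\end{proof}

Two identifications of $G_C$ with $H_C$ that are compatible with based root data differ by an inner automorphism. So $\eig(Z)$ is canonically defined for $Z\in\fg^*(C)$, and it depends only on the $G(C)$-orbit of $Z$. For $\GL_n$, with $\fg^*$ identified with matrices by the trace form, it is the usual multiset of eigenvalues.

\subsection{Leading terms}
Fix $r\in\Q_{>0}$.

\begin{definition}
Put $\DL_r=(X^*\otimes C_{=-r})/W$. If $\eig(Z)$ lies in $X^*\otimes C_{\ge-r}$, its image in $\DL_r$ is the \textbf{leading term} $\lt(Z)$.
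\end{definition}

\begin{lemma}\label{lem:coset}
Suppose $E/F$ is a finite extension splitting $G$, $x\in\cB(G,E)$, and $Z\in\fg^*(E)_{x\ge-r}$. Then $\lt(Z)$ is defined, and it depends only on the coset $Z+\fg^*(E)_{x>-r}$.
\end{lemma}

\begin{proof}
Use the coordinates of \eqref{eq:vx}. As $C$ has value group $\R$, there is $t\in T(C)$ with $\val a(t)=a(x)$ for every root $a$. Choose $\beta\in C$ of valuation $r$, and put $Z'=\beta\Ad^*(t)Z$. The linear map $Z\mapsto Z'$ satisfies $v_0(Z')=v_x(Z)+r$. So it takes $\fg^*(E)_{x\ge-r}$ into $\fh^*(\cO_C)$, and takes $\fg^*(E)_{x>-r}$ into the kernel of reduction. Since $\eig(Z')=\beta\eig(Z)$, Lemma~\ref{lem:eig}(3) gives the result.
\end{proof}

Apply this with $E/F$ tame and Galois. By \eqref{eq:descent}, the function $\lt$ is constant on the coset $X$ of any depth-$r$ type $(x,X)$. We write $\lt(x,X)$ for its value. Because $\lt$ is invariant under conjugation,
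\begin{equation}\label{eq:assoc}
\text{associate types of depth $r$ have the same leading term.}
\end{equation}

\begin{remark}
Lemma~\ref{lem:eig}(1) is known. It is \cite[Lemma 3.3]{KW76} apart from a case in characteristic two, which is due to Spice; see \cite[\S2]{ST26}. The proof above uses two standard devices, the properness of the Grothendieck-Springer map and specialization from characteristic zero. For $\GL_n$, the leading term is essentially the characteristic polynomial of a stratum, whose invariance under intertwining is used in \cite[Chapter 2]{BK93}. For split groups and with restrictions on $p$, Bhattacharya and Li \cite{BL26} attach to each parameter a stable subset of $\fg^*(F)$, which is close in spirit to Lemma~\ref{lem:coset}.
\end{remark}

\subsection{Nondegeneracy}
When $E$ has an element of valuation $r$, a coset can be put in triangular form without leaving the parahoric subgroup.

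\begin{lemma}\label{lem:triangular}
In the setting of Lemma~\ref{lem:coset}, suppose $r\in\val(E^\times)$, and use the coordinates of \eqref{eq:vx}. After replacing $E$ by a finite unramified extension, there are $g\in G(E)_{x\ge0}$ and a triangular $Z_1\in\fg^*(E)_{x\ge-r}$ with
\[
\Ad^*(g)Z\in Z_1+\fg^*(E)_{x>-r}.
\]
The diagonal of $Z_1$ represents $\lt(Z)$.
\end{lemma}

\begin{proof}
The reductive quotient $G(E)_{x=0}$ has Lie algebra $\fg(E)_{x=0}$, and its roots are the roots $a$ with $a(x)\in\val(E^\times)$. Choose $\beta\in E$ of valuation $r$, and apply Lemma~\ref{lem:eig}(1) to this group and to the image of $\beta Z$ in $\fg^*(E)_{x=0}$. After an unramified extension we obtain $g\in G(E)_{x\ge0}$ such that $Z_2=\Ad^*(g)Z$ satisfies
\[
\val Z_2(e_a)-a(x)>-r
\]
for all $a>0$ with $a(x)\in\val(E^\times)$. For the other roots the inequality is automatic: it holds with $\ge$, and equality is impossible because $r\in\val(E^\times)$. Obtain $Z_1$ from $Z_2$ by replacing the coordinates $Z_2(e_a)$ with $a>0$ by zero. The last assertion follows from Lemma~\ref{lem:coset}.
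\end{proof}

\begin{lemma}\label{lem:nonzero}
If $r\in\Z_{(p)}$ and $(x,X)$ is a nondegenerate type of depth $r$, then $\lt(x,X)\ne0$.
\end{lemma}

\begin{proof}
Suppose $Z\in X$ has $\lt(Z)=0$. Choose a finite tame Galois extension $E/F$ that splits $G$, has $r\in\val(E^\times)$, and is large enough for Lemma~\ref{lem:triangular}. The diagonal of $Z_1$ lies in $X^*\otimes E_{>-r}$, so we may take it to be zero. Then only the coordinates $Z_1(e_a)$ with $a<0$ can be nonzero. Moving $x$ a little in a strictly dominant direction therefore gives a point $y$ with $v_y(\Ad^*(g)Z)>-r$. So for some $s>-r$ the set
\[
\Omega=\{z\in\cB(G,E):Z\in\fg^*(E)_{z\ge s}\}
\]
is nonempty. By \eqref{eq:vx} it meets each apartment in a closed convex set, so it is closed and convex. It is also stable under $\Gal(E/F)$. By the Bruhat-Tits fixed point theorem \cite[\S3.2]{BT72} it contains a Galois-fixed point $z$. By \eqref{eq:descent}, $z\in\cB(G,F)$ and $Z\in\fg^*(F)_{z>-r}$.

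Let $S$ be a maximal $F$-split torus whose apartment contains $x$ and $z$, and write $Z=\sum Z_a$ as a sum of $S$-weight vectors. Each $Z_a$ lies in $\fg^*(F)_{z>-r}$, that is, in $\fg^*(F)_{x>-r-a(z-x)}$. Hence the coset $X$ contains the sum of those $Z_a$ with $a(z-x)>0$. Some cocharacter of $S$ is positive on these finitely many weights, so this sum is nilpotent. Thus $(x,X)$ is degenerate.
\end{proof}

\begin{remark}
The two steps that descend from $E$ to $F$ and produce a nilpotent element are arguments of Adler and DeBacker \cite[Lemma 2.2.5]{AD04}, \cite[Theorem 3.1.2]{AD02}. They serve the same purpose in \cite[\S4.2]{CDT25}.
\end{remark}

\section{Restricted parameters of positive depth}\label{sec:positive}

\subsection{A proof of Theorem~\ref{thm:main} when \texorpdfstring{$r>0$}{r>0}}
Tensor the map of Lemma~\ref{lem:chi} with the free abelian group $X^*$, which is the cocharacter lattice of $T^\vee$. This gives a $W$-equivariant injection
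\begin{equation}\label{eq:tensor}
X^*\otimes C_{=-r}\hookrightarrow\Hom(\I_F^{r:r+},T^\vee),\qquad\sum_i\mu_i\otimes b_i\longmapsto\prod_i\mu_i\circ\chi_{b_i}.
\end{equation}
It induces a map $\DL_r\to\RPtor_r$, under which only $0$ goes to the trivial class.

Given $\pi\in\Irr(G(F))_r$, choose a nondegenerate type $(x,X)$ in $\pi$, and define $\varphi_\pi$ to be the image of $\lt(x,X)$. By Theorem~\ref{thm:MP} and \eqref{eq:assoc}, this does not depend on the type. It does not depend on $\Lambda$ either. Any other choice is $y\mapsto\Lambda(uy)$ with $u\in\cO_F^\times$, and it replaces $X$ by $u^{-1}X$ and $\chi_b$ by $\chi_{ub}$. If $r\in\Z_{(p)}$, then $\varphi_\pi$ is tame by Lemma~\ref{lem:chi} and nontrivial by Lemma~\ref{lem:nonzero}. \qed

\subsection{Comparison with the original construction}\label{sec:compare}
Nothing in this subsection is needed for Theorem~\ref{thm:main}.

In \cite[\S4.1]{CDT25} one takes a shallow extension $E$ that splits $G$ and contains an element $\beta$ of valuation $r$. For $Z\in X$, one reduces $\beta Z$ to the dual Lie algebra of $G(E^u)_{x=0}$. One then chooses $Y\in X^*\otimes\bar k$ with the same image in the invariant-theoretic quotient. The Deligne-Lusztig parameter of the type is the class of $(\beta,Y)$, which amounts to the element $\beta^{-1}Y$ of $\DL_r$. In Lemma~\ref{lem:triangular}, the reduction of $\beta Z$ is conjugate to that of $\beta Z_1$, and a regular cocharacter contracts the latter to its diagonal. So this diagonal can serve as $Y$, and the parameter is $\lt(x,X)$.

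Next, \cite[\S\S3.2, 5.1]{CDT25} attaches to $\sum\mu_i\otimes b_i$, with $b_i\in E$, the character
\[
t\longmapsto\prod_i\Lambda\bigl(\Tr_{E/F}(b_i(\mu_i(t)-1))\bigr)
\]
of $T(E)_{\ge s_E}$, and restricts to $\I_F^r$ the Langlands parameter of an extension of it to $T(E)$. For a split torus that parameter is given by $\rec_E$ in each coordinate, so the result is \eqref{eq:tensor}. Hence the two constructions of $\varphi_\pi$ agree.

\begin{remark}\label{rem:target}
We explain why $\RPtor_r$ is the right target when $r\notin\Z_{(p)}$. Let $P$ be $\I_F^{0+}$ or $\I_F^r$, and let $\chi$ be a character of $P$ that is trivial on $\I_F^{r+}$. Choose an open normal subgroup $N$ of $\Gal(\bar F/F)$ with $\chi(N\cap P)=1$. Then $\chi$ extends to $NP=\Gal(\bar F/E)$, where $E$ is shallow. So $\chi|_{\I_F^r}$ factors through $E^\times_{\ge s_E}/E^\times_{>s_E}$.

If $P=\I_F^{0+}$, then $E$ is tame, and this quotient is trivial unless $r\in\Z_{(p)}$. So for $r\notin\Z_{(p)}$ the set $\RP_r$ contains only the trivial class. Yet $\varphi_\pi$ can be nontrivial at such a depth. A simple supercuspidal representation of $\GL_p(F)$ has depth $1/p$ and contains a type represented by a matrix $Z$ with $Z^p=\varpi_F^{-1}$. The eigenvalues of $Z$ have valuation $-1/p$, so $\varphi_\pi\ne1$.

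If $P=\I_F^r$, the quotient has the same order as $E_{=-r}$, so $\chi=\chi_b$ for some $b\in E$. Thus \eqref{eq:tensor} is bijective. Homomorphisms to $T^\vee$ that are $G^\vee$-conjugate are $W$-conjugate, by the conjugacy of maximal tori in the centralizer of the image. So $\DL_r\to\RPtor_r$ is a bijection for every $r\in\Q_{>0}$. For $r\notin\Z_{(p)}$, the bijection stated in \cite[\S5.2]{CDT25} should be read in this way.
\end{remark}

\section{The case of depth zero}\label{sec:zero}
Write $\I_t=\I_F^{0:0+}$. Let $k_n\subset\bar k$ be the extension of $k$ of degree $n$. The action of $\I_t$ on the $(q^n-1)$-th roots of a uniformizer gives a $\Fr$-equivariant isomorphism $\I_t\cong\varprojlim k_n^\times$, written $\gamma\mapsto(\gamma_n)$. The transition maps are the norms.

The group $W_F/\I_F^{0+}$ acts on the based root datum of $G$, and it acts on $G^\vee$ preserving a pinning. Let $Y\subset X_*$ and $W'\subset W$ be the subgroups fixed by $\I_t$, and put $S^\vee=\Hom(Y,\Cc)$. This is a quotient of $T^\vee=\Hom(X_*,\Cc)$. Frobenius acts on homomorphisms and on cocycles by ${}^{\Fr}\!f(\gamma)=\Fr(f(\Fr^{-1}\gamma\,\Fr))$. Let $\DL_0$ be the set of $\Fr$-stable $W'$-orbits in $\Hom(\I_t,S^\vee)$.

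\subsection{From types to orbits}
Let $\sG_x$ be the connected reductive $k$-group with $\sG_x(\bar k)=G(F^u)_{x=0}$. We use the following standard facts from Bruhat-Tits theory; see \cite[\S\S4.6, 5.1]{BT84} or \cite[Chapters 8 and 9]{KP23}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Every maximal torus $\sT$ of $\sG_x$ over $\bar k$ is the reduction of a maximal split torus $S$ of $G_{F^u}$ whose apartment contains $x$, and $X_*(\sT)=X_*(S)$. All such tori $S$ are conjugate under $G(F^u)_{x\ge0}$. The Weyl group of $\sT$ in $\sG_x$ is a subgroup of the Weyl group of $S$ in $G_{F^u}$.
\item\label{B2} For $x,y\in\cB(G,F)$, the images of $G(F^u)_{x\ge0}\cap G(F^u)_{y\ge0}$ in $\sG_x$ and $\sG_y$ are parabolic $k$-subgroups. The two maps induce a $k$-isomorphism between the reductive quotients of these subgroups. It is the identity on the reduction of any $S$ whose apartment contains $x$ and $y$.
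\end{enumerate}
The group $G_{F^u}$ is quasi-split. A Borel $F^u$-subgroup containing $S$ identifies $X_*(S)$ with $Y$, and identifies the Weyl group of $S$ with $W'$. Call the resulting isomorphisms $X_*(\sT)\to Y$ \textbf{admissible}. By \ref{B1} they form a single $W'$-orbit, which does not depend on $S$. Being canonically defined, they are preserved by $\sG_x(\bar k)$-conjugation and by Frobenius.

Let $(x,\rho)$ be a type of depth zero. By \cite[Corollary 7.7]{DL76}, $\rho$ occurs in a Deligne-Lusztig character $R_{\sT}^\theta$, where $\sT$ is a maximal $k$-torus of $\sG_x$ and $\theta$ is a character of $\sT(k)$. By \cite[Definition 5.5 and Corollary 6.3]{DL76}, for any two choices the pairs $(\sT,\theta\circ\Nm_{k_n/k})$ are $\sG_x(k_n)$-conjugate once $n$ is sufficiently divisible. Define a homomorphism $\hat\theta\colon\I_t\to\Hom(X_*(\sT),\Cc)$ by
\[
\hat\theta(\gamma)(\mu)=\theta\bigl(\Nm_{k_n/k}\,\mu(\gamma_n)\bigr),
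\]
for any $n$ such that $k_n$ splits $\sT$. This is independent of $n$, and it is fixed by $\Fr$ because the norm is Frobenius-invariant. The admissible isomorphisms therefore carry $\hat\theta$ to an orbit $\iota(x,\rho)\in\DL_0$, which does not depend on the choice of $(\sT,\theta)$.

\begin{lemma}\label{lem:assoczero}
If $(x,\rho)$ and $(y,\rho')$ are associate, then $\iota(x,\rho)=\iota(y,\rho')$.
\end{lemma}

\begin{proof}
The construction of $\iota$ is invariant under $G(F)$-conjugation. So we may assume that $G(F)_{x\ge0}\cap G(F)_{y\ge0}$ maps onto $\sG_x(k)$ and $\sG_y(k)$, and that $\rho$ and $\rho'$ have isomorphic pullbacks. A proper parabolic $k$-subgroup does not contain all the $k$-points of the group, since it misses the nontrivial $k$-points of an opposite unipotent radical. So the parabolic subgroups in \ref{B2} are $\sG_x$ and $\sG_y$ themselves. The isomorphism $\sG_x\cong\sG_y$ of \ref{B2} carries $\rho$ to $\rho'$. It preserves admissible isomorphisms for the reduction of $S$, and hence, by conjugation, for every maximal torus.
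\end{proof}

\subsection{From orbits to cocycles}
For a cocycle $c\colon\I_t\to T^\vee$, let $\bar c\in\Hom(\I_t,S^\vee)$ be its composition with $T^\vee\to S^\vee$.

\begin{lemma}\label{lem:cocycle}
Suppose $\iota\in\DL_0$. There are cocycles $c\colon\I_t\to T^\vee$ with $\bar c\in\iota$. They are all conjugate under $N_{G^\vee}(T^\vee)$, and their $G^\vee$-conjugacy class lies in $\RP_0$.
\end{lemma}

\begin{proof}
Let $\tau$ be a topological generator of $\I_t$. A character of $X_*$ that is trivial on $Y$ factors through the lattice $(1-\tau)X_*$, so the kernel of $T^\vee\to S^\vee$ is $(1-\tau)T^\vee$. Since $\tau$ acts with finite order, $(T^\vee)^\tau\to S^\vee$ is surjective with finite kernel.

For $f\in\iota$, the element $f(\tau)$ has finite order prime to $p$. It has a $\tau$-fixed lift of finite order, and the prime-to-$p$ part $t$ of that lift is again a lift. Then $\tau\mapsto t$ defines a homomorphism $c\colon\I_t\to(T^\vee)^\tau$. This is a cocycle with $\bar c=f$.

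If $\bar c=\bar c'$, then $c(\tau)c'(\tau)^{-1}\in(1-\tau)T^\vee$, so $c$ and $c'$ are $T^\vee$-conjugate. For $w\in W'$, the Tits representative $n_w$ defined by the pinning \cite[\S9.3]{Sp98} is fixed by $\I_t$. Conjugating $c$ by $n_w$ replaces $\bar c$ by $w\bar c$. This proves the conjugacy.

Because $\iota$ is $\Fr$-stable, ${}^{\Fr}\!c$ is another cocycle of the same kind. So there is $n\in N_{G^\vee}(T^\vee)$ with $c(\gamma)=n\cdot{}^{\Fr}\!c(\gamma)\cdot\gamma(n)^{-1}$ for all $\gamma$. This relation says that $\Fr\mapsto n$ extends $c$ to a cocycle on $W_F/\I_F^{0+}=\I_t\rtimes\Fr^{\Z}$. Finally, $n$ is semisimple because a power of it lies in $T^\vee$.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:main} when \texorpdfstring{$r=0$}{r=0}}
Given $\pi\in\Irr(G(F))_0$, choose a depth zero type $(x,\rho)$ in $\pi$. Let $\varphi_\pi\in\RP_0$ be the class that Lemma~\ref{lem:cocycle} attaches to $\iota(x,\rho)$. By Theorem~\ref{thm:MP} and Lemma~\ref{lem:assoczero}, it depends only on $\pi$. \qed

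\begin{remark}\label{rem:comparezero}
In \cite[\S7]{CDT25} an isomorphism $\bar k^\times\cong(\Q/\Z)_{p'}$ is fixed, and it determines a generator $\tau$ of $\I_t$. The point $\hat\theta(\tau)$ is the semisimple element that \cite[\S5]{DL76} attaches to $(\sT,\theta)$. The parameter of \cite{CDT25} is the class of a cocycle whose value at $\tau$ lifts this point from $S^\vee$ to $T^\vee$. So it is the class in Lemma~\ref{lem:cocycle}. For unramified groups, the passage from Deligne-Lusztig series on the building to inertial parameters was carried out earlier by Lanard \cite{La18}.
\end{remark}

\end{document}
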